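\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\def\reals{\mathbb R}

\begin{document}
\title{The CHSH Value of Many Noisy EPR Pairs:\\ Exact Results via R\'enyi Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One EPR pair of visibility $v\geq1/\sqrt2$ gives the CHSH value $2\sqrt2\,v$. Numerical work of Liang and Doherty from 2006 suggested that, for some of these states, joint measurements on more copies never give more. We prove this for every $v\geq0.73$, with no restriction on the number of copies or on the measurements. For $0.73\leq v<1$, every optimal strategy measures a single pair. The same upper bound holds for isotropic states of any dimension when $v\geq3/4$,  and an analogous one holds for rigid XOR games at high visibility. The argument is phrased in terms of the contraction of R\'enyi Divergences: the order $2$ controls measurements with a rare outcome, and the order $\infty$ transfers the bound from one visibility to all higher ones. For $2/3<v<0.73$ we determine the value only to within $0.065$.
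\end{abstract}
\begin{IEEEkeywords}
CHSH Inequality, Werner States, Noisy Entanglement, R\'enyi Divergences, Strong Data-Processing Inequality
\end{IEEEkeywords}

\section{Introduction}\noindent
The CHSH expression~\cite{chsh} is the standard test of quantum nonlocality. It is at most $2$ for classical players and at most $2\sqrt2$ for quantum ones~\cite{tsirelson}. The standard model of imperfect entanglement is the Werner state~\cite{werner}, an EPR pair that is kept with probability $v$ and otherwise replaced by white noise. One copy has CHSH value $\max\{2,2\sqrt2\,v\}$~\cite{horodecki}. This work asks for the value when the players hold arbitrarily many copies and measure them jointly, without communication or post-selection.

Extra copies do help in closely related settings. They increase the CHSH value of non-maximally entangled two-qubit pure states and of some mixed states~\cite{liang}, and they can create a violation where one copy has none~\cite{navascues}. They also help for Werner states if post-selection~\cite{peres} or larger Bell inequalities~\cite{cavalcanti} are allowed. Yet Liang and Doherty~\cite{liang} found no gain in the CHSH value of Werner states with up to four copies. They suggested that, for some Werner states, the maximal violation is independent of the number of copies.

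The question has since reappeared in the study of games with unlimited noisy entanglement~\cite{qinyao,fu,kundu}. The closest result is due to Fu, Qin, Xu and Yao~\cite{fu}, who obtain the bound $2\sqrt2\,v$ and a self-testing statement for \emph{traceless} observables. That assumption removes the main difficulty, because the trace is the one component of an observable that noise does not attenuate. The same obstacle arises in the distillation of nonlocal boxes, where bounds have been derived from non-interactive entanglement distillation~\cite{dukaric} and from maximal correlation~\cite{beigi}. For $v\leq2/3$, the value is $2$ by a cloning argument~\cite{buzek,terhal}. To our knowledge, the unrestricted value was not known exactly for any $v\in(2/3,1)$.

We show that it equals $2\sqrt2\,v$ for all $v\geq0.73$. This confirms the suggestion of~\cite{liang}, and covers all but a small part of the range $v>0.7071\ldots$ in which one copy violates the inequality. To lower the threshold from $3/4$ to $0.73$, we use the observation of Vandenbroucque, Esposito and Gastpar~\cite{veg} that a R\'enyi Strong Data-Processing Inequality (SDPI) contracts a norm by a power, and can therefore beat the linear $\chi^2$ estimate far from equilibrium. Our comparison between visibilities can be stated as ultra-mixing, which by~\cite{veg} amounts to contraction of order $\infty$.

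Section~\ref{sec:background} sets up the model and the two SDPIs. Section~\ref{sec:main} develops three bounds and combines them into the exact value. Section~\ref{sec:applications} treats the visibilities that remain open, and then other XOR games.

\section{Background and Definitions}\label{sec:background}\noindent
We work with Hermitian operators on $(\mathbb C^d)^{\otimes n}$, where $d\geq2$. The normalised trace is $\tau=d^{-n}\Tr$. We write $\langle X,Y\rangle\triangleq\tau(XY)$ and $\|X\|_p\triangleq\tau(|X|^p)^{1/p}$. An \emph{observable} is a Hermitian operator with spectrum in $[-1,1]$, and it is \emph{projective} if it squares to the identity $I$.

\subsection{Noisy Pairs and Strategies}\noindent
Let $\Phi_d$ be the standard maximally entangled state on $\mathbb C^d\otimes\mathbb C^d$. The isotropic state of visibility $v\in[0,1]$ is $\rho_v\triangleq v\Phi_d+(1-v)I/d^2$. For $d=2$, it is the Werner state up to a local unitary.

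Let $T_v$ be the $n$-fold tensor power of the depolarising channel $X\mapsto vX+(1-v)\Tr(X)I/d$. The map $T_v$ is positive, unital and self-adjoint, and
\begin{equation*}
\Tr\big[\rho_v^{\otimes n}(A\otimes B^{\mathsf T})\big]=\langle A,T_vB\rangle .
\end{equation*}
Its spectral decomposition is $T_v=\sum_{k=0}^nv^k\Pi_k$. Here $\Pi_k$ projects onto the span of tensor products with $k$ traceless factors and $n-k$ identity factors, so that $\Pi_0X=\tau(X)I$.

\begin{definition}
A \emph{strategy} consists of four observables $A_0,A_1,B_0,B_1$. Its CHSH value at visibility $v$ is
\begin{equation*}
S(v)\triangleq\sum_{x,y\in\{0,1\}}(-1)^{xy}\langle A_x,T_vB_y\rangle .
\end{equation*}
The supremum of $S(v)$ over all $n$ and all strategies is denoted by $\omega_d(v)$.
\end{definition}
The corresponding winning probability in the CHSH game is $\frac12+\frac18S(v)$. Observables describe all binary measurements, including those that use local ancillas, and shared randomness does not change the supremum. Each observable is a convex combination of projective ones, so upper bounds need only be proved for projective strategies.

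\begin{definition}
The \emph{rarity} of a projective strategy is the least probability of an outcome, namely
\begin{equation*}
t\triangleq\tfrac12\Big(1-\max_{O\in\{A_0,A_1,B_0,B_1\}}|\tau(O)|\Big).
\end{equation*}
\end{definition}
Traceless strategies are those with $t=\frac12$.

\subsection{R\'enyi Contraction of Orders $2$ and $\infty$}\noindent
For a state $\varrho$ and the maximally mixed state $\pi$, the R\'enyi Divergence of order $2$ is $D_2(\varrho\|\pi)\triangleq\log\|d^n\varrho\|_2^2$. The spectral decomposition of $T_u$ gives the linear $\chi^2$ estimate
\begin{equation}\label{eq:linear}
e^{D_2(T_u\varrho\|\pi)}-1\leq u^2\big(e^{D_2(\varrho\|\pi)}-1\big).
\end{equation}
For $d=2$, the hypercontractive inequality of Montanaro and Osborne~\cite{montanaro} states that $\|T_uX\|_2\leq\|X\|_{1+u^2}$ for all $n$, all $u\in[0,1]$ and all Hermitian $X$. Bounding the right-hand side by H\"older's inequality between $L^1$ and $L^2$, as is done classically in~\cite{abawonse}, yields
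\begin{equation}\label{eq:nonlinear}
D_2(T_u\varrho\|\pi)\leq\frac{2u^2}{1+u^2}\,D_2(\varrho\|\pi).
\end{equation}
This is a non-linear contraction of the kind studied in~\cite[Proposition 4]{veg}.

For a classical channel $K$, let $\eta_\infty(K)$ be the least constant such that $D_\infty(\nu K\|\mu K)\leq\eta_\infty(K)D_\infty(\nu\|\mu)$ for all $\nu\ll\mu$. By~\cite[Theorem 5 and Corollary 1]{veg}, the bound $\eta_\infty(K)\leq1-\lambda$ is equivalent to the ultra-mixing condition
\begin{equation}\label{eq:ultra}
K(y|x')\geq\lambda K(y|x)\quad\text{for all }x,x',y .
\end{equation}

\section{Main Results}\label{sec:main}\noindent
We first reduce the problem to one visibility. We then bound the value of a strategy in terms of its rarity, and finally cover all rarities. Proofs are deferred to the appendix.

\subsection{Contraction Along the Visibility}\noindent
A fixed strategy can be viewed as a channel whose input is the visibility and whose output is one bit. The SDPI constant of order $\infty$ of this channel admits a bound that does not depend on the number of copies.

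\begin{proposition}\label{prop:infty}
Fix a strategy and $0\leq u<v\leq1$. Define $K(\pm|w)\triangleq\frac12\pm\frac{S(w)}{4\sqrt2}$ for $w\in\{u,v\}$. Then $K$ is a channel and $\eta_\infty(K)\leq1-\frac{1-v}{1-u}$. Consequently,
\begin{equation}\label{eq:transfer}
2\sqrt2\,v-S(v)\geq\frac{1-v}{1-u}\big(2\sqrt2\,u-S(u)\big).
\end{equation}
\end{proposition}
Hence the bound $\omega_d(u)\leq2\sqrt2\,u$, once proved at one visibility, holds at all higher ones.

\subsection{Bounds in Terms of the Rarity}\noindent
A strategy with a deterministic observable cannot violate the CHSH inequality. The next result quantifies this, using the R\'enyi Divergence of the state that the rarest outcome prepares on the other side. Set
\begin{equation*}
\psi(s)\triangleq\frac{s}{1+\sqrt{1+s^2}} .
\end{equation*}

\begin{proposition}\label{prop:rare}
Consider a projective strategy of rarity $t$, and let $u\in[0,1]$. If $t=0$, then $S(u)\leq2$. Otherwise, let $P$ be an eigenprojection of one of the observables with $\tau(P)=t$, and let $\varrho=P/\Tr P$. Then
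\begin{equation*}
S(u)\leq2+4t\,\psi(s),\qquad s\triangleq t\,e^{D_2(T_u\varrho\|\pi)} .
\end{equation*}
Moreover:
\begin{enumerate}[a)]
\item For every $d$, one has $s\leq t+u^2(1-t)\leq1$.
\item For $d=2$, one has $s\leq t^{(1-u^2)/(1+u^2)}$.
\end{enumerate}
\end{proposition}
This bound is effective for small $t$. For larger $t$, we apply it at a \emph{higher} visibility $u$ than the one of interest, and bound the difference spectrally.

\begin{proposition}\label{prop:compare}
Let $u,v,\lambda\in[0,1]$ and $r\geq0$ satisfy
\begin{equation}\label{eq:admissible}
\sup_{k\geq1}|v^k-\lambda u^k|\leq r\leq\frac{1-\lambda}{\sqrt2},
\end{equation}
and set $\Gamma\triangleq2(1-\lambda)-3r/\sqrt2$. Then every projective strategy of rarity $t$ satisfies
\begin{equation*}
S(v)\leq\lambda S(u)+2\sqrt2\,r+\Gamma(1-2t)^2 .
\end{equation*}
\end{proposition}

\begin{example}\label{ex:balanced}
For $v\leq3/4$, the choice $u=1$ and $\lambda=r=v/2$ satisfies~\eqref{eq:admissible}. Write $m=1-2t$. Since $\psi(1)=\sqrt2-1$, Propositions~\ref{prop:rare} and~\ref{prop:compare} give
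\begin{multline}\label{eq:cusp}
S(v)\leq2\sqrt2\,v-(\sqrt2-1)\,vm\\
+\Big(2-v-\frac{3v}{2\sqrt2}\Big)m^2 .
\end{multline}
A small bias in the outcomes thus costs a linear amount and gains only a quadratic one.
\end{example}

\subsection{The Exact Value}\noindent
A few choices of $u$ suffice to handle every rarity, which leads to our main result.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[a)]
\item For every $v\in[0.73,1]$,
\begin{equation*}
\omega_2(v)=2\sqrt2\,v .
\end{equation*}
\item For every $d\geq2$ and $v\in[3/4,1]$, one has $\omega_d(v)\leq2\sqrt2\,v$, with equality when $d$ is even.
\end{enumerate}
\end{theorem}
\begin{remark}
Part b) needs only the linear estimate~\eqref{eq:linear}. Our proof of the wider range in Part a) relies on~\eqref{eq:nonlinear}.
\end{remark}
The proof also identifies the optimal strategies, with no assumption on their traces.

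\begin{theorem}\label{thm:rigid}
Let $d=2$ and $v\in[0.73,1)$. If a strategy has $S(v)=2\sqrt2\,v$, then all four observables act on the same single pair. On that pair, $B_0$ and $B_1$ are anticommuting projective observables and $A_x=(B_0+(-1)^xB_1)/\sqrt2$.
\end{theorem}

\section{Connections and Applications}\label{sec:applications}
\subsection{Superactivation and the Remaining Visibilities}\noindent
For $d=2$ and $v\leq2/3$, the state $\rho_v$ has a symmetric extension to two systems on Bob's side~\cite{buzek}, and hence so does $\rho_v^{\otimes n}$. Such a state satisfies every Bell inequality in which Bob has two settings~\cite{terhal}. Therefore $\omega_2(v)=2$ in this range.

We have not determined $\omega_2(v)$ for $2/3<v<0.73$. In particular, we do not rule out superactivation, meaning $\omega_2(v)>2$ for some $v\leq1/\sqrt2$. We can show that any gain is small, and that its existence is decided at one visibility.

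\begin{corollary}\label{cor:window}
\begin{enumerate}[a)]
\item For $2/3\leq v\leq0.73$,
\begin{equation*}
2\leq\omega_2(v)\leq2+\min\big\{0.065,\ (2\sqrt2-2)(3v-2)\big\}.
\end{equation*}
\item The identity $\omega_2(v)=\max\{2,2\sqrt2\,v\}$ holds for all $v$ if and only if $\omega_2(1/\sqrt2)=2$.
\end{enumerate}
\end{corollary}

\subsection{Other XOR Games}\noindent
An XOR game is given by a real matrix $G$, and a strategy has value $\sum_{x,y}G_{xy}\langle A_x,T_vB_y\rangle$. Let $\omega_d(G,v)$ be the supremum over all $n$ and all strategies, and let $\beta(G)$ be the noiseless quantum value. By~\cite{tsirelson}, $\beta(G)$ is the maximum of $\sum_{x,y}G_{xy}\,z_x\cdot z_y$ over real unit vectors, one for each question of each player. The following condition is a variant of those used in~\cite{slofstra} to force Clifford relations.

\begin{definition}\label{def:rigid}
The game $G$ is \emph{rigid of rank $q$} if there are a diagonal matrix $\Lambda$ and a matrix $Z$ with $q$ columns such that:
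\begin{enumerate}
\item $W\triangleq\Lambda-\frac12\left[\begin{smallmatrix}0&G\\G^{\mathsf T}&0\end{smallmatrix}\right]$ is positive semidefinite,
\item the columns of $Z$ form a basis of $\ker W$,
\item the rows $z_i$ of $Z$ are unit vectors, and the matrices $z_iz_i^{\mathsf T}$ span the symmetric $q\times q$ matrices.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:xor}
Let $G$ be rigid of rank $q\geq2$. There is $v_G<1$ such that $\omega_d(G,v)\leq v\beta(G)$ for all $d$ and all $v\in[v_G,1]$. Equality holds if $d=2$ and $q\leq3$.
\end{theorem}

\begin{example}
The chained Bell inequality with $N\geq2$ settings corresponds to a cycle of length $2N$ with one negative edge. It is rigid of rank $2$, with $\Lambda=\cos(\frac{\pi}{2N})I$ and $z_i=(\cos\frac{i\pi}{2N},\sin\frac{i\pi}{2N})$. At high visibility, its value with unlimited Werner pairs is therefore $2Nv\cos\frac{\pi}{2N}$.
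\end{example}

\newpage
\onecolumn
\appendix

\subsection{Some Facts about Strategies}\noindent
Write $a_x=\tau(A_x)$ and $b_y=\tau(B_y)$, and let $|a|,|b|$ be the Euclidean norms of $(a_0,a_1)$ and $(b_0,b_1)$. The spectral decomposition of $T_v$ gives
\begin{equation*}
S(v)=\sum_{k=0}^nc_kv^k,\qquad c_k\triangleq\sum_{x,y}(-1)^{xy}\langle\Pi_kA_x,\Pi_kB_y\rangle .
\end{equation*}
In particular, $c_0=b_0(a_0+a_1)+b_1(a_0-a_1)$. The first lemma is Tsirelson's argument applied to each $\Pi_k$ separately; compare~\cite{fu}.

\begin{lemma}\label{lem:levels}
Every strategy satisfies $\sum_{k\geq0}|c_k|\leq2\sqrt2$ and $\sum_{k\geq1}|c_k|\leq2\sqrt2-(|a|^2+|b|^2)/\sqrt2$.
\end{lemma}
\begin{IEEEproof}
Let $B_x'=(B_0+(-1)^xB_1)/\sqrt2$, so that $c_k=\sqrt2\sum_x\langle\Pi_kA_x,\Pi_kB_x'\rangle$. The inequality $2|\langle X,Y\rangle|\leq\|X\|_2^2+\|Y\|_2^2$ and the parallelogram law give
\begin{equation}\label{eq:level}
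|c_k|\leq\frac1{\sqrt2}\Big(\sum_x\|\Pi_kA_x\|_2^2+\sum_y\|\Pi_kB_y\|_2^2\Big).
\end{equation}
Now sum over $k$, using $\sum_k\|\Pi_kO\|_2^2=\|O\|_2^2\leq1$ and $\|\Pi_0O\|_2=|\tau(O)|$ for each observable $O$.
\end{IEEEproof}

\begin{lemma}\label{lem:cube}
If $|a_x|,|b_y|\leq m$ for all $x,y$, and $\gamma\geq2\delta\geq0$, then $\gamma c_0-\delta(|a|^2+|b|^2)\leq(2\gamma-3\delta)m^2$.
\end{lemma}
\begin{IEEEproof}
By homogeneity, assume $m=1$. Let $p\geq q$ be the numbers $|a_0+a_1|$ and $|a_0-a_1|$ in decreasing order. Then $p+q\leq2$ and $|a|^2=(p^2+q^2)/2$. In particular, $c_0\leq2$.

Let $Q=2c_0-|a|^2-|b|^2$, and maximise it over $b\in[-1,1]^2$. If $p\leq1$, this gives $Q\leq p^2+q^2-|a|^2=(p^2+q^2)/2\leq1$. If $p>1$, it gives
\begin{equation*}
Q\leq(2p-1)+q^2-\frac{p^2+q^2}2\leq2p-1+\frac{(2-p)^2-p^2}2=1 .
\end{equation*}
The quantity to be bounded equals $(\gamma-2\delta)c_0+\delta Q$, which is at most $2(\gamma-2\delta)+\delta$.
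\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:infty}}\noindent
For $k\geq0$ and $\epsilon\in\{-1,1\}$, let $K_{k,\epsilon}(\pm|w)=(1\pm\epsilon w^k)/2$. Give $K_{k,\mathrm{sign}(c_k)}$ the weight $|c_k|/(2\sqrt2)$. By Lemma~\ref{lem:levels}, these weights sum to at most $1$. Splitting the remainder equally between $K_{0,1}$ and $K_{0,-1}$ expresses $K$ as a mixture of the channels $K_{k,\epsilon}$. Condition~\eqref{eq:ultra} is linear in the channel, so it is enough to check it for each of them.

Let $\lambda=(1-v)/(1-u)$. Since $v=\lambda u+(1-\lambda)$, convexity gives $v^k\leq\lambda u^k+1-\lambda$. It follows that
\begin{equation*}
\lambda(1-u^k)\leq1-v^k\leq1-u^k\qquad\text{and}\qquad\lambda(1+v^k)\leq\lambda+v^k\leq1+u^k\leq1+v^k .
\end{equation*}
Thus~\eqref{eq:ultra} holds and $\eta_\infty(K)\leq1-\lambda$. The instance $K(-|v)\geq\lambda K(-|u)$ reads $2\sqrt2-S(v)\geq\lambda(2\sqrt2-S(u))$. Subtracting the identity $2\sqrt2(1-v)=2\sqrt2\,\lambda(1-u)$ gives~\eqref{eq:transfer}.

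\subsection{Proof of Proposition~\ref{prop:rare}}\noindent
The value $S(u)$ is unchanged by each of the following operations:
\begin{itemize}
\item exchanging the two players, since $T_u$ is self-adjoint,
\item exchanging $A_0$ with $A_1$ while negating $B_1$,
\item negating all four observables.
\end{itemize}
We may therefore assume $A_0=2P-I$, where $P=0$ if $t=0$. Put $\sigma=T_uP$, so that $0\leq\sigma\leq I$ and $\tau(\sigma)=t$. Put also $M=(B_0+B_1)/2$ and $D=(B_0-B_1)/2$. Since $T_uA_1$ has operator norm at most $1$,
\begin{equation}\label{eq:blocks}
S(u)-2=2\langle2\sigma-I,M\rangle+2\langle T_uA_1,D\rangle-2\leq\tau\big(4\sigma M-2M+2|D|-2I\big).
\end{equation}

By Jordan's lemma, the space is an orthogonal sum of irreducible subspaces of dimension one or two that are invariant under $B_0$ and $B_1$. In each of them, choose an orthonormal eigenbasis of $M$. Let $\sigma_i\in[0,1]$ be the diagonal entries of $\sigma$ in the resulting basis. We bound the contribution of each block to the unnormalised trace on the right of~\eqref{eq:blocks}.
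\begin{itemize}
\item \textbf{Dimension one:} The pair $(M,|D|)$ is $(1,0)$, $(-1,0)$ or $(0,1)$. The contribution is respectively $4\sigma_i-4$, $-4\sigma_i$ or $0$, and so it is never positive.
\item \textbf{Dimension two:} Both $B_0$ and $B_1$ are traceless on the block, so $M$ has eigenvalues $c$ and $-c$ for some $c\in[0,1]$. From $M^2+D^2=I$, we get $|D|=\sqrt{1-c^2}\,I$. Let $i$ and $j$ index the eigenvectors for $c$ and $-c$. By the Cauchy--Schwarz inequality, the contribution is
\begin{equation*}
4c(\sigma_i-\sigma_j)+4\sqrt{1-c^2}-4\leq4\Big(\sqrt{1+\sigma_i^2}-1\Big)=4\sigma_i\psi(\sigma_i).
\end{equation*}
\end{itemize}
Hence $S(u)-2\leq4d^{-n}\sum_i\sigma_i\psi(\sigma_i)$, which settles the case $t=0$.

Suppose $t>0$. With $R=\sqrt{1+z^2}$, one has $\psi'(z)=1/(R+R^2)$, so $\psi$ is increasing and concave on $[0,\infty)$. Jensen's inequality with the weights $\sigma_i/(td^n)$, together with $d^{-n}\sum_i\sigma_i^2\leq\tau(\sigma^2)$, gives
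\begin{equation*}
S(u)-2\leq4t\,\psi\big(\tau(\sigma^2)/t\big).
\end{equation*}
Finally, $d^nT_u\varrho=\sigma/t$, so $\tau(\sigma^2)/t=s$. Since $D_2(\varrho\|\pi)=\log(1/t)$, Parts a) and b) follow from~\eqref{eq:linear} and~\eqref{eq:nonlinear} respectively.

\subsection{Proof of Proposition~\ref{prop:compare}}\noindent
By~\eqref{eq:admissible} and Lemma~\ref{lem:levels},
\begin{equation*}
S(v)-\lambda S(u)=(1-\lambda)c_0+\sum_{k\geq1}(v^k-\lambda u^k)c_k\leq2\sqrt2\,r+(1-\lambda)c_0-\frac r{\sqrt2}\big(|a|^2+|b|^2\big).
\end{equation*}
Apply Lemma~\ref{lem:cube} with $\gamma=1-\lambda$, $\delta=r/\sqrt2$ and $m=1-2t$. Its hypothesis $\gamma\geq2\delta$ is the second inequality in~\eqref{eq:admissible}.

\subsection{Proof of Theorem~\ref{thm:main}}\noindent
For even $d$, take anticommuting projective observables $B_0,B_1$ on one copy of $\mathbb C^d$, and set $A_x=(B_0+(-1)^xB_1)/\sqrt2$. All four are traceless, and $S(v)=2\sqrt2\,v$. This proves the lower bounds.

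For the upper bounds, let $v_0=0.73$ in Part a) and $v_0=3/4$ in Part b). We show that every projective strategy satisfies
\begin{equation}\label{eq:goal}
S(v_0)\leq2\sqrt2\,v_0,\qquad\text{with strict inequality if }t<\tfrac12 .
\end{equation}
Proposition~\ref{prop:infty} then gives the bound for all $v\geq v_0$.

\textbf{Large rarity:} Recall that $m=1-2t$. Inequality~\eqref{eq:cusp} implies
\begin{equation*}
S(v_0)-2\sqrt2\,v_0\leq
\begin{cases}
-0.302\,m+0.496\,m^2&\text{if }v_0=0.73,\\
-0.310\,m+0.455\,m^2&\text{if }v_0=3/4 .
\end{cases}
\end{equation*}
Both expressions vanish at $m=0$. The first is negative for $0<m\leq0.6$ and the second for $0<m\leq0.68$. This proves~\eqref{eq:goal} for $t\geq0.2$ in Part a) and for $t\geq0.16$ in Part b).

\textbf{Small rarity:} Let $(u,\lambda,r)$ satisfy~\eqref{eq:admissible} with $v=v_0$, and let $\bar s(t)$ be an upper bound on the quantity $s$ of Proposition~\ref{prop:rare}. Combining Propositions~\ref{prop:rare} and~\ref{prop:compare} with $(1-2t)^2=1-4t(1-t)$ gives
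\begin{equation}\label{eq:E}
S(v_0)-2\leq E(t)\triangleq\frac r{\sqrt2}+4\lambda t\,\psi\big(\bar s(t)\big)-4\Gamma t(1-t).
\end{equation}
We will take $\bar s$ either constant or equal to $t^\kappa$, where $\kappa=(1-u^2)/(1+u^2)\in(0,1)$. In both cases $E$ is convex. Indeed, $\Gamma\geq0$ by~\eqref{eq:admissible}, and the derivative
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\,t\psi(t^\kappa)=(1-\kappa)\psi(t^\kappa)+\kappa\,\frac{t^\kappa}{\sqrt{1+t^{2\kappa}}}
\end{equation*}
is increasing in $t$. It is therefore enough to evaluate $E$ at the endpoints of an interval. We use the following parameters. The last two columns list the values at the left and right endpoints, rounded upwards.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|ccc|c|c|c}
&Range of $t$&$u$&$\lambda$&$r$&$\bar s(t)$&$\psi(\bar s(t))$&$E(t)$\\\hline
Part a)&$[0,\,0.074]$&$0.73$&$1$&$0$&$t^\kappa$&$0,\ 0.21565$&$0,\ 0.0639$\\
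&$[0.074,\,0.122]$&$0.85$&$0.718$&$0.120$&$t^\kappa$&$0.29927,\ 0.31984$&$0.0637,\ 0.0644$\\
&$[0.122,\,0.2]$&$0.90$&$0.610$&$0.182$&$t^\kappa$&$0.35142,\ 0.36579$&$0.0646,\ 0.0552$\\\hline
Part b)&$[0,\,0.1]$&$0.75$&$1$&$0$&$0.60625$&$0.27946,\ 0.27946$&$0,\ 0.1118$\\
&$[0.1,\,0.16]$&$0.90$&$0.640$&$0.176$&$1$&$0.41422,\ 0.41422$&$0.1058,\ 0.1078$
\end{tabular}
\end{center}
The choice of $\bar s$ is justified by Part b) of Proposition~\ref{prop:rare} in the first three rows, and by its Part a) in the last two.

We next verify~\eqref{eq:admissible}. It is trivial in the rows with $\lambda=1$. In the other three rows, $\sqrt2\,r<0.26<1-\lambda$. For $k\geq13$, both $v_0^k$ and $\lambda u^k$ lie in $[0,r]$. For $1\leq k\leq12$, direct evaluation shows that $v_0^k-\lambda u^k$ has the following extremes:
\begin{itemize}
\item second row: $0.1197$ at $k=1$, and more than $-0.1198$ at $k=7$,
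\item third row: $0.1810$ at $k=1$, and more than $-0.1820$ at $k=8$,
\item fifth row: $0.1740$ at $k=1$, and more than $-0.1754$ at $k=8$.
\end{itemize}
Finally, $2\sqrt2\,v_0-2$ exceeds $0.0647$ in Part a) and $0.1213$ in Part b). The values of $E$ in the table are strictly smaller, so~\eqref{eq:goal} follows from~\eqref{eq:E}.

\subsection{Proof of Theorem~\ref{thm:rigid}}\noindent
By~\eqref{eq:goal} and~\eqref{eq:transfer}, a projective strategy with $t<\frac12$ has $S(v)<2\sqrt2\,v$ for every $v\in[0.73,1)$. Write each observable of an optimal strategy as a convex combination of projective ones. Then $S(v)$ is an average of values of projective strategies, each of which must be optimal and hence traceless. So the original observables are traceless, and $c_0=0$.

Lemma~\ref{lem:levels} now gives $2\sqrt2\,v=S(v)\leq vc_1+v^2(2\sqrt2-|c_1|)$, which forces $c_1=2\sqrt2$. By~\eqref{eq:level} and its equality case, each of the four observables satisfies $O=\Pi_1O$ and $\|O\|_2=1$, and moreover $A_x=B_x'$.

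Write $O=\sum_iO^{(i)}$, where $O^{(i)}$ is traceless and acts on qubit $i$ with eigenvalues $\pm\alpha_i$, $\alpha_i\geq0$. The operator norm of $O$ is $\sum_i\alpha_i\leq1$, while $\sum_i\alpha_i^2=1$. Thus exactly one $\alpha_i$ is non-zero, and it equals $1$. Since $A_0=(B_0+B_1)/\sqrt2$ acts on one qubit, $B_0$ and $B_1$ act on the same qubit. The identity $A_0^2=I$ then shows that they anticommute.

\subsection{Proof of Corollary~\ref{cor:window}}\noindent
Taking all observables equal to $I$ gives $\omega_2\geq2$. The function $\omega_2$ is non-decreasing, because $T_{vw}B=T_v(T_wB)$ and $T_wB$ is an observable. For $v\leq0.73$, this gives $\omega_2(v)\leq\omega_2(0.73)<2.065$. Applying~\eqref{eq:transfer} with $u=2/3$ and $S(2/3)\leq2$ gives the other bound in Part a).

For Part b), suppose $\omega_2(1/\sqrt2)=2$. Monotonicity gives $\omega_2(v)=2$ for smaller $v$, and~\eqref{eq:transfer} with $u=1/\sqrt2$ gives $\omega_2(v)=2\sqrt2\,v$ for larger $v$. The converse is immediate.

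\subsection{Proof of Theorem~\ref{thm:xor}}\noindent
Since $W$ is positive semidefinite, $\beta(G)\leq\Tr\Lambda$. Since $WZ=0$, the vectors $z_i$ attain this bound, so $\beta\triangleq\beta(G)=\Tr\Lambda$.

Fix a projective strategy, and list the observables of both players as $O_1,O_2,\dots$ in the order of the rows of $W$. Write its value as $V(v)=\sum_kc_kv^k$, where now $c_k=\sum_{x,y}G_{xy}\langle\Pi_kA_x,\Pi_kB_y\rangle$. Apply the positivity of $W$ to the operators $\Pi_kO_i$, with and without negating those of Bob. This gives $|c_k|\leq\sum_i\Lambda_{ii}\|\Pi_kO_i\|_2^2$. As $\Lambda_{ii}=W_{ii}\geq0$, we obtain $\sum_k|c_k|\leq\beta$.

Let $\varepsilon=\beta-V(1)=\sum_{i,j}W_{ij}\langle O_i,O_j\rangle\geq0$. Since $|v^k-v/2|\leq v/2$ for $k\geq1$,
\begin{equation}\label{eq:xor}
V(v)\leq\frac v2V(1)+\Big(1-\frac v2\Big)|c_0|+\frac v2\big(\beta-|c_0|\big)=v\beta-\frac v2\,\varepsilon+(1-v)|c_0| .
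\end{equation}
We claim that $|c_0|\leq C\varepsilon$. Here and below, constants depend only on $G$, and $X\approx Y$ means that $\|X-Y\|_2$ is at most a constant times $\sqrt\varepsilon$.

Define $X_j=\sum_i\big[(Z^{\mathsf T}Z)^{-1}Z^{\mathsf T}\big]_{ji}O_i$ for $1\leq j\leq q$. These are Hermitian and have bounded operator norm. The family $\big(\sum_jZ_{ij}X_j\big)_i$ is obtained from $(O_i)_i$ by applying the orthogonal projection onto $\ker W$. The matrix $W$ is positive definite on the orthogonal complement of its kernel, so $O_i\approx\sum_jZ_{ij}X_j$. Squaring preserves this relation because the operator norms are bounded. Using $O_i^2=I$ and $|z_i|=1$, we find
\begin{equation*}
\sum_{j,l}Z_{ij}Z_{il}\big(X_jX_l+X_lX_j-2\delta_{jl}I\big)\approx0\qquad\text{for every }i .
\end{equation*}
The spanning condition in Definition~\ref{def:rigid} then gives $X_jX_l+X_lX_j\approx2\delta_{jl}I$ for all $j,l$. Given $j$, choose $l\neq j$, which is possible as $q\geq2$. By cyclicity of the trace,
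\begin{equation*}
\tau(X_j)=\tau\big(X_j(I-X_l^2)\big)+\tfrac12\,\tau\big(X_l(X_jX_l+X_lX_j)\big).
\end{equation*}
Hence every $|\tau(X_j)|$, and therefore every $|\tau(O_i)|$, is at most a constant times $\sqrt\varepsilon$. Since $c_0=\sum_{x,y}G_{xy}\tau(A_x)\tau(B_y)$, the claim follows.

Inequality~\eqref{eq:xor} now gives $V(v)\leq v\beta$ whenever $v\geq v_G\triangleq2C/(2C+1)$. If $d=2$ and $q\leq3$, the traceless observables on one qubit with Bloch vectors $z_i$ have value $v\sum_{x,y}G_{xy}\,z_x\cdot z_y=v\beta$, which proves the equality.
\end{document}
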